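\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gd}{\delta}
\newcommand{\gep}{\varepsilon}
\newcommand{\go}{\omega}
\newcommand{\gl}{\lambda}
\newcommand{\tf}{\mathtt{F}}
\newcommand{\ann}{\mathrm{a}}
\newcommand{\pur}{\mathrm{pur}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\W}{\mathsf{W}}
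\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\hit}{hit}

\title[A criterion for disorder irrelevance]{Pinning model in random correlated environment: a criterion for disorder irrelevance in the \textsl{conventional} regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the pinning model in a bounded, stationary, correlated environment, outside the infinite disorder regime identified by Berger. Suppose that the mean of the environment responds to a small external field in a H\"older way, with exponent $1/\gd$. We prove that weak disorder is irrelevant as soon as the homogeneous critical exponent satisfies $\nu^{\pur}>1+\gd$. The quenched and annealed critical points then coincide, and the two free energies are asymptotically equivalent and of the homogeneous order. No Gaussian or Markov structure is needed, and correlations need not be summable.

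When the environment is a row of the critical planar Ising model, we show that disorder is irrelevant for $\nu^{\pur}>8$ and relevant for $\nu^{\pur}<8$, as Weinrib and Halperin predict. For the signs of a non-degenerate Gaussian sequence with summable power-law correlations, we establish the Harris criterion. Finally, the threshold $1+\gd$ is optimal for every $\gd$ and cannot be read from the covariances. The Weinrib--Halperin prediction can thus fail even without infinite disorder.

\smallskip\noindent
2020 \textit{Mathematics Subject Classification: 82D60, 60K37, 82B44.}

\noindent
Keywords: \textit{Polymer pinning, Correlated disorder, Harris criterion, Weinrib--Halperin prediction, Ising model.}
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Physical motivations}

Does a small amount of quenched randomness change the behavior of a system at its critical point? For one-dimensional disorder with short-range correlations, Harris' argument \cite{Harris} says that it does not when the correlation length exponent of the homogeneous system satisfies $\nu^{\pur}>2$. When covariances decay like $n^{-a}$ with $a<1$, Weinrib and Halperin \cite{WH} replace this condition by $\nu^{\pur}>2/a$. Their computation treats the disorder as Gaussian. It is nevertheless applied to bounded disorder, which in simulations is often obtained by freezing a critical spin configuration \cite{WMLW}. How far it holds beyond the Gaussian case is still debated \cite{RCP}.

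For the pinning model, Berger \cite{B14} showed that bounded disorder can escape this picture altogether. If the probability of a fully attractive region decays sub-exponentially in its length, then disorder is relevant whatever the value of $\nu^{\pur}$. He called this the \textsl{infinite disorder} regime. He expected the Harris and Weinrib--Halperin ideas to govern the complementary, \textsl{conventional} regime, and left this question open, including for his main example.

This article is devoted to the conventional regime. We give a general criterion for irrelevance, in terms of the \emph{response of the environment to an external field}. The Harris and Weinrib--Halperin thresholds appear as two special cases.

\subsection{Definition of the model}

Let $\tau$ be a recurrent renewal process started from $0$, with law $\mathbf P$. We assume throughout that
\begin{equation}\label{K}
\K(n):=\mathbf P(\tau_1=n)>0\ \text{ for all } n\geq1,\qquad \K(n)\sim c_{\K}\,n^{-1-\ga},\qquad \ga\in(0,1).
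\end{equation}
An \emph{environment} is a stationary ergodic sequence $\go=(\go_x)_{x\in\Z}$ with values in $[-1,1]$, whose law is denoted by $\bbP$. For $\gb\geq0$ and $h\in\mathbb R$, the partition function is
\[
Z_N:=\mathbf E\Big[\exp\Big(\sum_{x\in\tau\cap[1,N]}(h+\gb\go_x)\Big)\Big],
\]
and the quenched and annealed free energies are
\[
\tf(\gb,h):=\lim_{N\to\infty}\frac1N\bbE\log Z_N\ \leq\ \tf^{\ann}(\gb,h):=\limsup_{N\to\infty}\frac1N\log\bbE Z_N .
\]
The first one is also the almost sure limit of $\frac1N\log Z_N$, and it is unchanged if the endpoint is pinned \cite[Ch.~4]{Gbook}. Both are non-negative, convex and non-decreasing in $h$. They become positive at the critical points $h_c(\gb)$ and $h_c^{\ann}(\gb)$, with $-\gb\leq h_c^{\ann}(\gb)\leq h_c(\gb)\leq\gb$. In the homogeneous model $\tf(0,u)\asymp u^{1/\ga}$ as $u\searrow0$, so that $\nu^{\pur}=1/\ga$. Here $\asymp$ means that the ratio is bounded away from $0$ and $\infty$.

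\begin{definition}\label{def:irr}
Disorder is \emph{irrelevant} at $\gb$ if $h_c(\gb)=h_c^{\ann}(\gb)$ and
\[
\tf(\gb,h_c(\gb)+u)\asymp\tf^{\ann}(\gb,h_c(\gb)+u)\asymp u^{1/\ga}\qquad\text{as }u\searrow0 .
\]
Otherwise it is \emph{relevant} at $\gb$.
\end{definition}

\subsection{Review of the known results}

\subsubsection{IID environment}
Here the Harris criterion is a theorem. Weak disorder is irrelevant if $\ga<1/2$ \cite{A08,L10,T08}, and one even has $\tf/\tf^{\ann}\to1$ at the critical point \cite{GT09}. If $\ga>1/2$, the exponent changes \cite{GT06} and the critical points differ \cite{AZ09,DGLT}. The marginal case is treated in \cite{BL18}. For heavy-tailed disorder the threshold $1/2$ is replaced by another one \cite{LS}.

\subsubsection{Correlated environment}
The main obstacle is that the annealed model is no longer solvable, so that there is no explicit candidate for the critical point. For Gaussian disorder, the annealed model and the smoothing of the transition are studied in \cite{B13,P13}, a hierarchical version in \cite{BT}, weak coupling limits in \cite{SWW}, and the localized phase in \cite{GLZ}. When $a<1$, the Gaussian model has no transition \cite{B13}, and taking the signs of the Gaussian variables produces infinite disorder \cite{B14}. Infinite disorder may also occur with summable covariances \cite{BL12}.

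The closest result to ours is due to Cheliotis, Chino and Poisat \cite{CCP}. They prove the Harris criterion when $\go$ is the indicator function of a renewal set with summable correlations. Their proof uses this renewal structure to solve the annealed model.

\subsection{Outline of the results}

For a finitely supported field $f:\Z\to[0,\infty)$, set
\[
m_x(f):=\frac{\bbE\big[\go_x\,e^{\sum_yf_y\go_y}\big]}{\bbE\big[e^{\sum_yf_y\go_y}\big]} .
\]

\begin{definition}\label{def:R}
Let $\gd\geq1$. The environment satisfies $(\mathrm R_\gd)$ if there exist $\gep_0>0$ and a summable function $k:\Z\to[0,\infty)$ such that
\[
|m_x(f+g)-m_x(g)|\leq\Big(\sum_{y}k(x-y)f_y\Big)^{1/\gd}
\]
for all $x\in\Z$ and all finitely supported $f,g:\Z\to[0,\gep_0]$.
\end{definition}

IID sequences satisfy $(\mathrm R_1)$. For a ferromagnet, the infimum of the admissible $\gd$ is the critical isotherm exponent, which explains the notation. Our main result is the following.

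\begin{theorem}\label{thm:outline}
If the environment satisfies $(\mathrm R_\gd)$ and $\nu^{\pur}>1+\gd$, then disorder is irrelevant for all small enough $\gb$.
\end{theorem}

Section~\ref{sec:results} contains a sharper statement, its applications, and converse results. We comment on them in Section~\ref{sec:comments}. Section~\ref{sec:blocks} gathers estimates valid in any environment, Section~\ref{sec:annealed} deals with the annealed model, and Section~\ref{sec:proof} completes the proof of irrelevance. Ferromagnetic environments are treated in Section~\ref{sec:ferro}, and Gaussian signs in the Appendix.

\section{Main results}\label{sec:results}

\subsection{The irrelevance criterion}

\begin{theorem}\label{thm:main}
Assume $(\mathrm R_\gd)$ and $\ga<1/(1+\gd)$. There exist $\gb_0,c,C>0$ such that for every $\gb\leq\gb_0$ one has $h_c(\gb)=h_c^{\ann}(\gb)$,
\begin{equation}\label{mainbounds}
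c\,u^{1/\ga}\leq\tf(\gb,h_c(\gb)+u)\leq\tf^{\ann}(\gb,h_c(\gb)+u)\leq C\,u^{1/\ga}\qquad\text{for all }u\in(0,1],
\end{equation}
and
\begin{equation}\label{mainratio}
\lim_{u\searrow0}\ \frac{\tf(\gb,h_c(\gb)+u)}{\tf^{\ann}(\gb,h_c(\gb)+u)}=1 .
\end{equation}
\end{theorem}

\subsection{Case of ferromagnetic environments}

We call an environment \emph{ferromagnetic} if $\bbE\go_0=0$ and, for all finitely supported $f\geq0$ and all $x,y,z$,
\begin{equation}\label{GHS}
\partial_{f_y}m_x(f)\geq0,\qquad\partial_{f_y}\partial_{f_z}m_x(f)\leq0 .
\end{equation}
By the FKG and GHS \cite{GHS} inequalities, this holds for the spins along a lattice axis of any translation invariant Ising ferromagnet with pair interactions, zero field and a unique Gibbs state. The magnetization in a uniform field $H>0$ is the increasing limit $m(H):=\lim_{V\uparrow\Z}m_0(H\ind_V)$.

\begin{proposition}\label{prop:ferro}
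Let $\gd\geq 1$. If a ferromagnetic environment has $m(H)=O(H^{1/\gd})$, then it satisfies $(\mathrm R_{\gd'})$ for every $\gd'>\gd$. In particular, weak disorder is irrelevant if $\ga<1/(1+\gd)$.
\end{proposition}

Every ferromagnetic environment with summable covariances has $\gd=1$. The critical Ising chain with couplings $|x|^{-1-s}$, $0<s<1/2$, has $\gd=3$ \cite{AF}. For the planar Ising model we can also prove the converse.

\begin{theorem}\label{thm:ising}
Let $\go_x=\sigma_{(x,0)}$, where $\sigma$ is the critical nearest-neighbor Ising model on $\Z^2$.

\textbullet\ If $\ga<1/8$, the conclusions of Theorem~\ref{thm:main} hold.

\textbullet\ If $\ga>1/8$, disorder is relevant at every $\gb>0$.
\end{theorem}

This environment is binary, it lies in the conventional regime, and it has $a=1/4$. The threshold $\nu^{\pur}=8=2/a$ is that of Weinrib and Halperin.

\subsection{Optimality of the criterion}

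For $\gd=1$, the IID case shows that the threshold of Theorem~\ref{thm:main} cannot be improved. The same is true for all other values.

\begin{theorem}\label{thm:optimal}
For every $\gd>1$, there is a ferromagnetic environment with $m(H)=O(H^{1/\gd})$ and $\bbE[\go_0\go_n]=O(n^{-a})$ for all $a<1$, such that for all $\ga\in(0,1)$ and $\gb>0$
\[
\tf(\gb,h_c(\gb)+u)=O(u^{1+\gd})\qquad\text{as }u\searrow0 .
\]
\end{theorem}

In this environment, weak disorder is irrelevant if $\ga<1/(1+\gd)$, and it changes the critical exponent if $\ga>1/(1+\gd)$. The Weinrib--Halperin criterion would predict irrelevance for all $\ga<1/2$.

\subsection{Case of the Gaussian signs environment}

Let $\W$ be a centered stationary Gaussian sequence with covariance $\rho_n$, $\rho_0=1$, and let $\go_x=\sgn\W_x$. This is the main example of \cite{B14}.

\begin{theorem}\label{thm:signs}
Assume that $|\rho_n|=O(|n|^{-a})$ with $a>1$, and that the spectral density of $\W$ does not vanish.

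\textbullet\ The environment satisfies $(\mathrm R_1)$, so that Theorem~\ref{thm:main} applies if $\ga<1/2$.

\textbullet\ For all $\gb>0$, $\tf(\gb,h_c(\gb)+u)=O(u^2)$, so that disorder is relevant if $\ga>1/2$.
\end{theorem}

\section{General comments on the results}\label{sec:comments}

\subsection{The three regimes}

Integrating $(\mathrm R_\gd)$ gives $\log\bbE\exp(H\sum_{x=1}^n(\go_x-\bbE\go_0))\leq CnH^{1+1/\gd}$. Hence, for small $u$,
\[
\bbP\Big(\frac1n\sum_{x=1}^n\go_x\geq\bbE\go_0+u\Big)\leq\exp\big(-c\,n\,u^{1+\gd}\big).
\]
Attractive regions are thus exponentially rare. Heuristically, the criterion compares their cost per unit length, $u^{1+\gd}$, with the free energy they yield, $u^{\nu^{\pur}}$. Harris' case is $\gd=1$. The Weinrib--Halperin case is the hyperscaling relation $1+\gd=2/a$, which holds for the planar Ising model and fails in Theorem~\ref{thm:optimal}. Infinite disorder, where attractive regions cost nothing per unit length, formally corresponds to $\gd=\infty$.

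\subsection{Strategy of the proof}

We never solve the annealed model, and we start instead from the \emph{quenched} critical point. The proof is an induction on the length, which goes through three implications.
\begin{enumerate}
\item If annealed partition functions are at most of the homogeneous order, then the interaction created by averaging over $\go$ is small. This rests on an $\ell^p$ inequality for random sets, Lemma~\ref{lem:inter}.
\item In that case, partition functions summed over a block have a small variance. Their mean cannot be large, since the quenched system would then be localized.
\item This bound on a sum implies the pointwise bound at the next length.
\end{enumerate}
Several tools are classical: the rare stretch strategy \cite{GT06}, the second moment method \cite{A08}, decoupling by a random bipartition \cite{dlPG}, and the renewal identity \eqref{bigjump}.

\subsection{What is left open}

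We do not treat the marginal case $\nu^{\pur}=1+\gd$. We prove relevance below the threshold only for the environments of Theorems~\ref{thm:ising}--\ref{thm:signs}. In Theorem~\ref{thm:ising}, relevance is meant in the sense of Definition~\ref{def:irr}, and the proof does not identify the new critical behavior.

\section{Block estimates in a general environment}\label{sec:blocks}

For a finite non-empty set $A=\{x_0<\dots<x_m\}\subset\Z$, write $\go(A)=\sum_{x\in A}\go_x$ and
\[
z(A):=e^{h|A|+\gb\go(A)}\prod_{i=1}^m\K(x_i-x_{i-1}),\qquad w(A):=\bbE z(A).
\]
The notation $A:x\to y$ means that $\min A=x$ and $\max A=y$. We set
\[
Z_{[x,y]}:=\sum_{A:x\to y}z(A),\qquad\zeta_n:=\bbE Z_{[0,n]},\qquad U_N:=\sum_{0\leq n<N}\zeta_n .
\]
Fix $C_1\geq1$ with $\K(n)\leq C_1^2n^{-1-\ga}$, and let $b(x):=C_1x^{-(1+\ga)/2}$. For $\emptyset\neq A\subset[1,N]$, put $b_N(A):=b(\min A)\,b(N+1-\max A)\geq N^{-1-\ga}$. Our two block variables are
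\[
\chi_N:=N^{-1-\ga}\sum_{\emptyset\neq A\subset[1,N]}z(A),\qquad Y_N:=1+\sum_{\emptyset\neq A\subset[1,N]}b_N(A)z(A).
\]
We denote by $\chi_N^{(j)}$ and $Y_N^{(j)}$ their translates to the block $((j-1)N,jN]$. Note that
\begin{equation}\label{meanchi}
\bbE\chi_N=N^{-1-\ga}\sum_{n<N}(N-n)\zeta_n .
\end{equation}
From now on we drop $\gb$, and often $h$, from the notation.

\begin{lemma}\label{lem:blocks}
The following statements hold with constants that depend only on $\K$.

{\rm(a)} If $T\in\mathbb R$ and $\pi=\bbP(\chi_N\geq e^T)>0$, then $N\tf\geq\pi\big(T-C+(1+\ga)\log\pi\big)$.

{\rm(b)} Let $\bbQ$ be the law of another environment, with quenched free energy $\tf_{\bbQ}$. Assume that its relative entropy with respect to $\bbP$ on $[1,N]$ is at most $sN+o(N)$. If $\tf(h)=0$, then $\tf_{\bbQ}(h)\leq(1+\ga)s$.

{\rm(c)} One has $Z_{nN}\leq C_1N\prod_{j\leq n}Y_N^{(j)}$. Moreover, if $1\leq\ell\leq N$, there exists $N'\in(N-\ell,N]$ such that $\bbE Y_{N'}\leq1+C\ell^{-\ga}U_N$. In particular,
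\begin{equation}\label{FleqU}
N\tf\leq CN^{-\ga}U_{2N}.
\end{equation}
\end{lemma}

\begin{proof}
(a) Let $0=j_0<j_1<\dots<j_g\leq n$. Keeping the trajectories that visit exactly the blocks $j_1,\dots,j_g$, we get
\begin{equation}\label{visit}
Z_{nN}\geq\mathbf P(\tau_1>nN)\prod_{i=1}^gc\,(j_i-j_{i-1})^{-1-\ga}\chi_N^{(j_i)} .
\end{equation}
Take for $j_1,\dots,j_g$ all the blocks with $\chi_N^{(j)}\geq e^T$. Since $\sum_i\log(j_i-j_{i-1})\leq g\log(n/g)$, we obtain $\frac1n\log Z_{nN}\geq\varphi(g/n)-o(1)$, where $\varphi(s)=s(T-C+(1+\ga)\log s)$. The function $\varphi$ is convex and $\bbE[g/n]=\pi$, so Jensen's inequality gives the claim.

(b) Since $\chi_N\geq N^{-2}Z_{[1,N]}$, the event $\{\chi_N\geq e^{N(\tf_{\bbQ}-\gep)}\}$ has $\bbQ$-probability tending to $1$. By the entropy inequality, its $\bbP$-probability is at least $e^{-sN-o(N)}$. Now apply (a).

(c) Consider a jump between two blocks. If it starts from the $r$-th site from the right of its block and lands on the $r'$-th site from the left of another, its length is at least $\max(r,r')$. Its weight is therefore at most $b(r)b(r')$. The last, incomplete excursion has weight at most $1\leq Nb(r)$. This gives the product bound, and hence $N\tf\leq\log\bbE Y_N$. Summing over the position of $A$ gives $\bbE Y_{N'}\leq1+C\sum_{n<N'}(N'-n)^{-\ga}\zeta_n$. It remains to average over $N'\in(N-\ell,N]$. For \eqref{FleqU}, use this with $(2N,N)$ in place of $(N,\ell)$.
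\end{proof}

\section{Annealed estimates}\label{sec:annealed}

In this section and the next, we work under the assumptions of Theorem~\ref{thm:main}, with $\gb\leq\min(1,\gep_0)$ and $|h|\leq2$. Set
\[
p:=1+1/\gd,\qquad q:=1+\gd,\qquad v_n:=(1+n)^{\ga-1},\qquad\eta:=p(1-\ga)-1 .
\]
The exponents $p$ and $q$ are conjugate. The condition $\ga<1/q$ gives $\eta\in(0,1)$, so that $v_n^p=(1+n)^{-1-\eta}$ is summable. Constants depend only on $\K$ and $\gd$, unless a subscript indicates otherwise. We may assume that $k\neq0$, and we put
\[
\hat k:=k/\|k\|_1,\qquad\kappa:=\|k\|_1^{1/\gd}\gb^p,\qquad t:=32\kappa .
\]
Taking $\gb$ small means taking $t$ small. We always assume that $t\leq1$.

\subsection{The interaction between random sets}

For finite sets $A$ and $B$, let $\Lambda(A):=\log\bbE e^{\gb\go(A)}$ and
\begin{equation}\label{defI}
\cI(A,B):=\log\bbE e^{\gb\go(A)+\gb\go(B)}-\Lambda(A)-\Lambda(B).
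\end{equation}
Since $\cI(A,B)=\int_0^\gb\sum_{x\in B}[m_x(\gb\ind_A+s\ind_B)-m_x(s\ind_B)]\dd s$, assumption $(\mathrm R_\gd)$ gives
\begin{equation}\label{IJ}
|\cI(A,B)|\leq\kappa J(A,B),\qquad J(A,B):=\sum_{x\in B}\big(\hat k*\ind_A(x)\big)^{1/\gd}.
\end{equation}
This is our only use of $(\mathrm R_\gd)$. We write $P$ and $E$ for the law of auxiliary random finite sets, and we measure the size of such a set $\cA$ by
\[
\Phi_s(\cA):=\sum_{X\subset\Z\text{ finite}}s^{|X|}P(X\subset\cA)^p\ \geq1 .
\]

\begin{lemma}\label{lem:inter}
{\rm(i)} If $\cA$ and $\cB$ are independent and $0\leq\gl\leq1/2$, then
\[
Ee^{\gl J(\cA,\cB)}\leq\Phi_{4\gl}(\cA)^{1/q}\,\Phi_{4\gl}(\cB)^{1/p}.
\]

{\rm(ii)} Let $\cA_1,\dots,\cA_m$ be independent and contained in disjoint deterministic intervals. Then $D:=\Lambda(\bigcup_i\cA_i)-\sum_i\Lambda(\cA_i)$ satisfies $Ee^{|D|}\leq\prod_i\Phi_t(\cA_i)$.
\end{lemma}

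\begin{proof}
(i) Let $\xi_x=\hat k*\ind_{\cA}(x)\in[0,1]$, and $V(X)=E\prod_{x\in X}\xi_x$. We use $e^{\gl y}\leq1+2\gl y$ for $y\in[0,1]$, expand the product over $x\in\cB$, and apply the inequalities of Jensen and H\"older. Since $q/\gd=p$, this gives
\[
Ee^{\gl J(\cA,\cB)}\leq\sum_X(2\gl)^{|X|}P(X\subset\cB)V(X)^{1/\gd}\leq\Phi_{2\gl}(\cB)^{1/p}\Big(\sum_X(2\gl)^{|X|}V(X)^p\Big)^{1/q}.
\]
Now $V(\{x_1,\dots,x_m\})$ is the average of $P(y_1,\dots,y_m\in\cA)$ with respect to the probability weights $\prod_i\hat k(x_i-y_i)$. Applying Jensen's inequality and summing over the $x_i$, we get
\[
\sum_{|X|=m}V(X)^p\leq\frac1{m!}\sum_{y\in\Z^m}P(y_1,\dots,y_m\in\cA)^p .
\]
The sequences $y$ with a given range $X'$ have exponential generating function $(e^s-1)^{|X'|}$. Therefore $\sum_X(2\gl)^{|X|}V(X)^p\leq\Phi_{e^{2\gl}-1}(\cA)\leq\Phi_{4\gl}(\cA)$.

(ii) Write $\cA_S=\bigcup_{i\in S}\cA_i$, and $\cA_{\neq i}$ for the union of the sets other than $\cA_i$. Adding the sets one at a time and using \eqref{IJ}, we get $|D|\leq\kappa\sum_iJ(\cA_{\neq i},\cA_i)$. Let $S$ be a uniform random subset of $\{1,\dots,m\}$, and let $x\in\cA_i$. By symmetry, with probability at least $1/4$ one has both $i\notin S$ and $\hat k*\ind_{\cA_S}(x)\geq\frac12\hat k*\ind_{\cA_{\neq i}}(x)$. Hence
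\[
|D|\leq8\kappa\,E_S\,J(\cA_S,\cA_{S^c}).
\]
For fixed $S$, the sets $\cA_S$ and $\cA_{S^c}$ are independent, and $\Phi_t(\cA_S)=\prod_{i\in S}\Phi_t(\cA_i)$. We conclude by Jensen's inequality and (i) with $\gl=8\kappa$.
\end{proof}

\subsection{From one interval to many}

For $m\geq1$ and $x_0\leq x_1\leq\dots\leq x_m$, let $w[x_0,\dots,x_m]$ be the sum of $w(A)$ over the sets $A:x_0\to x_m$ that contain all the $x_i$.

\begin{lemma}\label{lem:multi}
Let $M\geq1$ and $L=2e^3M$, and assume that $\zeta_n\leq Mv_n$ for all $n<N$. If $t\leq t_0(M)$, then
\begin{equation}\label{multi}
w[x_0,\dots,x_m]\leq\prod_{i=1}^mLv_{x_i-x_{i-1}}\qquad\text{whenever }x_m-x_0<N .
\end{equation}
Moreover, for disjoint intervals $[x,x+n]$ and $[x',x'+n']$ with $n,n'<N$,
\begin{equation}\label{two}
\big|\bbE\big[Z_{[x,x+n]}Z_{[x',x'+n']}\big]-\zeta_n\zeta_{n'}\big|\leq C_M\,t\,v_nv_{n'} .
\end{equation}
\end{lemma}

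\begin{proof}
For $n<N$, let $\cA^{n}$ be equal to $A:0\to n$ with probability $w(A)/(Mv_n)$, and empty with the remaining probability.

We first check that \eqref{multi} holds for $x_0<\dots<x_m$ if each increment $n_i=x_i-x_{i-1}$ satisfies $\Phi_t(\cA^{n_i})\leq2$. Cut $A$ into pieces $A_i:x_{i-1}\to x_i$. Let $D$ be as in Lemma~\ref{lem:inter}(ii), for the disjoint sets $A_1$ and $A_i\setminus\{x_{i-1}\}$, $i\geq2$. Removing a point changes $\Lambda$ by at most $\gb$, and $|h|+\gb\leq3$, so that $w(A)\leq e^{3m}e^D\prod_iw(A_i)$. Summing over the pieces,
\[
w[x_0,\dots,x_m]\leq e^{3m}\,Ee^{|D|}\prod_iMv_{n_i}\leq\prod_iLv_{n_i}.
\]

We now show by induction on $n$ that $\Phi_t(\cA^n)\leq1+C_Mt\leq2$. If $X\subset\{0,n\}$, we bound $P(X\subset\cA^n)$ by $1$. If $X\subset[0,n]$ has $j\geq1$ points in $(0,n)$, these points cut $[0,n]$ into shorter intervals, to which the previous paragraph applies. Since $v^p*v^p\leq Cv^p$, we get for small $t$
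\[
\Phi_t(\cA^n)\leq(1+t)^2\Big(1+\sum_{j\geq1}t^j(CL^p)^{j+1}\Big)\leq1+C_Mt .
\]
This proves \eqref{multi} for distinct points. Repeated points are harmless, since $Lv_0\geq\max(1,\zeta_0)$. Finally, the left-hand side of \eqref{two} is at most $M^2v_nv_{n'}(Ee^{|D|}-1)$, where $D$ refers to independent translates of $\cA^n$ and $\cA^{n'}$. Lemma~\ref{lem:inter}(ii) gives the claim.
\end{proof}

\subsection{Self-averaging of the block variables}

\begin{lemma}\label{lem:var}
Let $L,G\geq1$, and assume that \eqref{multi} holds with its right-hand side multiplied by $G$. If $t\leq t_1(L)$, then with $\Sigma:=C_L\,G^p\,t\,N^{-\eta}$ one has
\begin{equation}\label{var}
\frac{\Var\chi_N}{(\bbE\chi_N)^2}\leq\frac{\Sigma}{(\bbE\chi_N)^p}\qquad\text{and}\qquad N\tf^{\ann}\leq\log\bbE Y_N+\Sigma .
\end{equation}
\end{lemma}

\begin{proof}
For $X=\{x_1<\dots<x_m\}\subset[1,N]$, let $\mu(X)$ be the sum of $b_N(A)w(A)$ over $X\subset A\subset[1,N]$. We sum over $\min A$ and $\max A$, using that $\sum_{y=1}^xb(y)v_{x-y}\leq Cx^{(\ga-1)/2}$. This gives
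\[
\mu(X)^p\leq C\,G^pL^{p(m+1)}\,x_1^{-(1+\eta)/2}\,(N+1-x_m)^{-(1+\eta)/2}\prod_{i=2}^mv^p_{x_i-x_{i-1}} .
\]
The sum of the right-hand side over $X$ of size $m$ is a convolution evaluated at $N+1$. The two boundary factors convolve to $O((1+n)^{-\eta})$, and each convolution with $v^p$ preserves this bound up to a constant factor. Summing over $m$, we obtain $\sum_{X\neq\emptyset}t^{|X|}\mu(X)^p\leq\Sigma$.

Let $\cB$ and $\cB'$ be independent non-empty subsets of $[1,N]$ with law proportional to $w$. Then $P(X\subset\cB)\leq\mu(X)/\bbE\chi_N$. By \eqref{IJ} and Lemma~\ref{lem:inter}(i),
\[
\frac{\bbE[\chi_N^2]}{(\bbE\chi_N)^2}=Ee^{\cI(\cB,\cB')}\leq\Phi_t(\cB)\leq1+\frac{\Sigma}{(\bbE\chi_N)^p}.
\]

Next, let $\cA$ be equal to $A$ with probability $b_N(A)w(A)/\bbE Y_N$, and empty with probability $1/\bbE Y_N$. Since $\bbE Y_N\geq1$, we have $\Phi_t(\cA)\leq e^\Sigma$. Lemma~\ref{lem:inter}(ii), applied to independent translates of $\cA$, gives $\bbE\prod_{j\leq n}Y_N^{(j)}\leq(e^\Sigma\,\bbE Y_N)^n$. We conclude by Lemma~\ref{lem:blocks}(c).
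\end{proof}

\subsection{The induction}

\begin{proposition}\label{prop:ind}
There are constants $B$ and $M$ such that the following holds for $t$ small enough. For all $|h|\leq2$ and all $n$ with $n\tf(h)\leq8$, one has $\zeta_n\leq Mv_n$, and also $\bbE\chi_n\leq B$ if $n\geq1$.
\end{proposition}

\begin{proof}
We take $M\geq e^3$, which settles $n=0$. Let $n\geq1$ with $n\tf\leq8$, and assume that $\zeta_i\leq Mv_i$ for $i<n$.

If $t$ is small in terms of $M$, Lemmas~\ref{lem:multi} and~\ref{lem:var} apply with $N=n$, $G=1$ and $\Sigma\leq1/8$. If $\bbE\chi_n\geq1$, Chebyshev's inequality gives $\bbP(\chi_n\geq\frac12\bbE\chi_n)\geq\frac12$. Lemma~\ref{lem:blocks}(a) then yields $\log\bbE\chi_n\leq2n\tf+C$. In all cases $\bbE\chi_n\leq B$, where $B$ \emph{does not depend on} $M$. By \eqref{meanchi},
\begin{equation}\label{sumbound}
\sum_{i\leq(1-\gep)n}\zeta_i\leq B\gep^{-1}n^\ga\qquad\text{for all }\gep\in(0,1/2].
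\end{equation}

The jumps of a set $A:0\to n$ add up to $n$, so that
\begin{equation}\label{bigjump}
nZ_{[0,n]}=\sum_{i+r+i'=n,\ r\geq1}Z_{[0,i]}\;r\K(r)\;Z_{[n-i',n]} .
\end{equation}
We take expectations and use \eqref{two}. Since $\sum_{i+r+i'=n}v_i\,r^{-\ga}v_{i'}\leq Cn^\ga$, we get
\[
n\zeta_n\leq C\sum_{i+r+i'=n,\ r\geq1}\zeta_i\,r^{-\ga}\zeta_{i'}+C_M\,t\,n^\ga .
\]
By \eqref{sumbound}, the terms with $r\geq\gep n$ contribute at most $CB^2\gep^{-3}n^\ga$. If $r<\gep n$, the larger of $i,i'$ is at least $n/4$ and the smaller is at most $n/2$. We use the induction hypothesis for the former and \eqref{sumbound} for the latter. These terms contribute at most $CMn^{\ga-1}\cdot Bn^\ga\cdot(\gep n)^{1-\ga}$. Altogether,
\[
\zeta_n\leq\big(CB^2\gep^{-3}+CB\gep^{1-\ga}M+C_Mt\big)v_n .
\]
Choose $\gep$ with $CB\gep^{1-\ga}\leq1/3$, then $M\geq3CB^2\gep^{-3}$, and finally $t$ small. None of these choices depends on $n$ or $h$, and they give $\zeta_n\leq Mv_n$.
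\end{proof}

\section{Bounds on the free energy, proof of Theorem~\ref{thm:main}}\label{sec:proof}

The constants $B$, $M$ and $L=2e^3M$ are now fixed. We will decrease $\gb_0$ finitely many more times.

\subsection{Upper bound}

Since $\tf(h_c)=0$, Proposition~\ref{prop:ind} and Lemma~\ref{lem:multi} show that \eqref{multi} holds at $h=h_c$ for all lengths. Passing to $h=h_c+u$, with $u\in(0,1]$, multiplies $w(A)$ by $e^{u|A|}$. We bound the factor $e^u$ by $e$ at each of the points $x_0,\dots,x_m$, and by $1+2u$ at the other points of $A$, and we expand the product. The factor $Lv_n$ of an interval of length $n\geq1$ in \eqref{multi} is then replaced by
\[
L\sum_{j\geq0}(2uL)^j\sum_{n_0+\dots+n_j=n,\ n_i\geq1}v_{n_0}\cdots v_{n_j}.
\]
One of the $n_i$ is at least $n/(j+1)$, and its factor is at most $(j+1)v_n$. Also, $\sum_{i\geq1}v_ie^{-\gl i}\leq C\gl^{-\ga}$ for every $\gl>0$. The inner sum is therefore at most $(j+1)^2v_n\,e^{\gl n}(C\gl^{-\ga})^j$. Choosing $\gl=(4CLu)^{1/\ga}$, we obtain a constant $L'$ such that
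\begin{equation}\label{multiu}
w[x_0,\dots,x_m]\leq e^{\gl(x_m-x_0)}\prod_{i=1}^mL'v_{x_i-x_{i-1}}\qquad\text{at }h=h_c+u .
\end{equation}
In particular $\bbE Z_N\leq e^3U_{N+1}\leq C(N+1)e^{\gl N}$, so that $\tf^{\ann}(h_c+u)\leq\gl\leq Cu^{1/\ga}$. Letting $u\to0$ gives $h_c^{\ann}=h_c$.

\subsection{Lower bound}

Since $\tf(\gb,2)\geq\tf(0,1)>0$, for $N\geq N_0(\K)$ there is a unique $h_N\in(h_c,2]$ with $\tf(h_N)=1/N$, and $h_N\searrow h_c$. We claim that
\begin{equation}\label{increment}
h_N-h_{2N}\leq CN^{-\ga}.
\end{equation}
At $h=h_{2N}$, inequality \eqref{FleqU} gives $U_{2N}\geq cN^\ga$. Differentiating in $h$ multiplies $w(A)$ by $|A|$, which exceeds the number of jumps of length one in $A$. Hence
\begin{equation}\label{vertex}
\partial_hU_{4N}\geq\K(1)\sum_{0\leq n,n'<2N}\bbE\big[Z_{[-n',0]}Z_{[1,1+n]}\big].
\end{equation}
By Proposition~\ref{prop:ind} and \eqref{two}, at $h=h_{2N}$ the last sum is at least $U_{2N}^2-CtN^{2\ga}$, which is at least $cN^{2\ga}$ if $t$ is small.

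At $h=h_N$, Proposition~\ref{prop:ind} gives $\bbE\chi_{8N}\leq B$, so that $U_{4N}\leq CN^\ga$ by \eqref{meanchi}. Since $U_{4N}$ is positive and convex in $h$,
\[
(h_N-h_{2N})\,cN^{2\ga}\leq U_{4N}(h_N)\leq CN^\ga,
\]
which is \eqref{increment}. Summing along $N,2N,4N,\dots$ gives $\tf(h_c+CN^{-\ga})\geq1/N$. This completes the proof of \eqref{mainbounds}.

\subsection{Equivalence of the two free energies}

Let $h=h_c+u$ and $\ell=\lceil u^{-1/\ga}\rceil$, so that $\ell\,\tf^{\ann}\geq c$. Fix a large integer $R$, and put $V=\ell^{-\ga}U_{R\ell}$. By \eqref{multiu}, Lemma~\ref{lem:var} applies to every $N\in[\ell,(R+1)\ell]$, with the constant $L'$ and with $G=e^{CR}$. The condition on $t$ does not involve $R$, and $\Sigma\to0$ as $u\to0$.

Lemma~\ref{lem:blocks}(c) and the second bound in \eqref{var} give
\[
(R-1)\,\ell\,\tf^{\ann}\leq\log(1+CV)+o(1).
\]
In particular $V\geq1$ if $R$ is large and $u$ is small. By \eqref{meanchi}, $\bbE\chi_{(R+1)\ell}\geq(R+1)^{-2}V$. The first bound in \eqref{var} then shows that $\chi_{(R+1)\ell}$ exceeds half its mean with probability $1-o(1)$. By Lemma~\ref{lem:blocks}(a),
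\[
(R+1)\,\ell\,\tf\geq(1-o(1))\big((R-1)\,\ell\,\tf^{\ann}-C\log R\big).
\]
We divide by $(R+1)\ell\,\tf^{\ann}$, let $u\to0$ and then $R\to\infty$. This proves \eqref{mainratio}. \qed

\section{Ferromagnetic environments}\label{sec:ferro}

In this section, constants may depend on the environment and on $\gb$.

\subsection{Proof of Proposition~\ref{prop:ferro}}

By \eqref{GHS}, the derivatives $\partial_{f_y}m_x$ are non-negative and non-increasing in the field. Since $m_x(0)=0$, it follows that
\begin{equation}\label{subadd}
0\leq m_x(f+g)-m_x(g)\leq m_x(f).
\end{equation}
The decreasing limit $c_H(x-y):=\lim_{V\uparrow\Z}\partial_{f_y}m_x(H\ind_V)$ exists. By concavity in $H$, we have $\|c_H\|_1\leq m(H)/H$. Letting $V\uparrow\Z$ in
\[
m_x(f)\leq m_x(H\ind_V+f)\leq m_x(H\ind_V)+\sum_yf_y\,\partial_{f_y}m_x(H\ind_V)
\]
gives $m_x(f)\leq m(H)+c_H*f(x)$.

Fix $\gep>0$, and let $k=\sum_HH^{1+\gep-1/\gd}c_H$, where $H$ runs over $1,\frac12,\frac14,\dots$ This kernel is summable, and for each such $H$
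\[
m_x(f)\leq CH^{1/\gd}\big(1+H^{-1-\gep}\,k*f(x)\big).
\]
If $0<k*f(x)\leq1$, choose $H$ with $H^{1+\gep}\asymp k*f(x)$. If $k*f(x)=0$, let $H\to0$, and if $k*f(x)>1$, use $m_x\leq1$. In all cases $m_x(f)\leq C(k*f(x))^{1/\gd'}$ with $\gd'=(1+\gep)\gd$. Together with \eqref{subadd}, this is $(\mathrm R_{\gd'})$. \qed

\subsection{Proof of Theorem~\ref{thm:optimal}}

For $j\geq1$, let $\gep_j=2^{-j}$, $n_j=2^{j^2}$ and $\gamma_j=\gep_j^{1+\gd}/n_j$. Let $s^{j,i}$, $1\leq i\leq n_j$, be independent stationary Markov chains on $\{-1,1\}$, which change sign with probability $\gamma_j$ at each step. Set
\[
\go_x=\sum_{j\geq1}\go_x^{(j)},\qquad\go_x^{(j)}=\frac{\gep_j}{n_j}\sum_{i\leq n_j}s_x^{j,i}.
\]
This sequence is mixing and bounded by $1$. Each $s^{j,i}$ is a nearest-neighbor Ising chain with susceptibility at most $1/\gamma_j$. By independence $\go$ is ferromagnetic, and
\[
m(H)\leq\sum_j\gep_j\min\Big(1,\frac{H\gep_j}{n_j\gamma_j}\Big)=\sum_j\min\big(\gep_j,H\gep_j^{1-\gd}\big)\leq CH^{1/\gd}.
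\]
For $a\in(0,1)$ we have $(1-2\gamma_j)^n\leq(n\gamma_j)^{-a}$, so that
\[
\bbE[\go_0\go_n]=\sum_j\frac{\gep_j^2}{n_j}(1-2\gamma_j)^n\leq n^{-a}\sum_j\gep_j^{2-a(1+\gd)}n_j^{a-1}\leq C_an^{-a}.
\]

Let $\bbQ_j$ be the law of $\go-\go^{(j)}+\gep_j$. On $[1,N]$, it is obtained by conditioning the chains $s^{j,i}$, $i\leq n_j$, to equal $+1$. This event has probability at least $2^{-n_j}(1-\gamma_j)^{n_jN}$. Lemma~\ref{lem:blocks}(b) thus gives $\tf_{\bbQ_j}(h_c)\leq C\gep_j^{1+\gd}$. Since $\log Z_N$ is $\gb$-Lipschitz in each $\go_x$,
\[
\tf(h_c+\gb\gep_j)\leq\tf_{\bbQ_j}(h_c)+\gb\,\bbE|\go_0^{(j)}|\leq C\gep_j^{1+\gd}+\gb\gep_jn_j^{-1/2}\leq C\gep_j^{1+\gd}.
\]
We conclude by monotonicity in $h$. \qed

\subsection{The planar Ising model, proof of Theorem~\ref{thm:ising}}

Let $\phi$ be the critical FK-Ising measure on $\Z^2$. We use the Edwards--Sokal coupling, the FKG inequality and the comparison between boundary conditions \cite{Grim}. We also use the following standard facts, which come from the crossing estimates of \cite{DHN,CDH}.

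\textbullet\ \emph{Crossings.} A rectangle of given shape is crossed by an open path with probability bounded below, uniformly in its size and in the boundary condition. The same holds for circuits in a rectangular annulus, and for dual paths and circuits.

\textbullet\ \emph{Mixing.} Consider an increasing event in a box of side $r$. Any boundary condition at distance at least $r/10$ from the box changes its $\phi$-probability by at most a constant factor.

\textbullet\ \emph{One arm.} A box of side $r$ is connected to distance $R\geq r$ with probability $\asymp(r/R)^{1/8}$. Accordingly $\bbE[\go_0\go_n]\asymp n^{-1/4}$, and a plus boundary condition at distance $r$ creates a magnetization $\asymp r^{-1/8}$.

\subsubsection{The case $\ga<1/8$}
Split the field into its parts inside and outside $[-r,r]$, and use \eqref{subadd}. The first part is bounded by concavity, and the second by comparison with the plus boundary condition. This gives $m(H)\leq CHr^{3/4}+Cr^{-1/8}$. With $r\asymp H^{-8/7}$ we get $m(H)\leq CH^{1/7}$, and Proposition~\ref{prop:ferro} applies.

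\subsubsection{The case $\ga>1/8$}
We assume that disorder is irrelevant at some $\gb>0$ and derive a contradiction. We will measure how likely a critical trajectory is to meet a macroscopic cluster. Irrelevance forces this probability to vanish at large scales, whereas $\ga>1/8$ makes it grow as long as it is small.

\smallskip
{\bf Step 1: the interaction.} One has $e^{\Lambda(A)}=\phi[\Psi_A]$, where $\Psi_A=\prod_{\mathcal C}\cosh(\gb|\mathcal C\cap A|)$ and the product runs over clusters. The function $\Psi_A$ is increasing. The probability measure $\phi_A\propto\Psi_A\,\phi$ is the marginal on $\Z^2$ of the FK measure in which an additional ghost vertex is joined to $A$. Given the edges outside a finite region, it therefore dominates the free measure in that region. If the region avoids $A$, it is a mixture of critical FK measures with various boundary conditions.

Recall the notation \eqref{defI}. Let $A$ and $A'$ be disjoint, and let $\mathcal N$ be the number of clusters that meet both. The addition formula for $\cosh$ gives $\Psi_{A\cup A'}\geq(1+\tanh^2\gb)^{\mathcal N}\Psi_A\Psi_{A'}$. By the FKG inequality,
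\begin{equation}\label{attract}
e^{-\cI(A,A')}\leq\frac{\phi[\Psi_A\Psi_{A'}]}{\phi[\Psi_{A\cup A'}]}\leq\phi_{A\cup A'}\big[(1+\tanh^2\gb)^{-\mathcal N}\big]\leq1 .
\end{equation}
In the other direction, for $r\geq10$,
\begin{equation}\label{separate}
\cI(A,A')\leq C_R\qquad\text{if }\max A+r\leq\min A'\text{ and }\operatorname{diam}A\leq Rr .
\end{equation}
Indeed, surround $A$ by an annulus of width $\asymp r$ that separates it from $A'$. With $\phi_{A\cup A'}$-probability at least $c_R$, this annulus contains a dual circuit, and then $\Psi_{A\cup A'}=\Psi_A\Psi_{A'}$. Under $\phi$, the outermost such circuit induces free boundary conditions inside. Hence $c_R\,\phi[\Psi_{A\cup A'}]\leq\phi[\Psi_A]\,\phi[\Psi_{A'}]$.

\smallskip
{\bf Step 2: consequences of irrelevance.} Use \eqref{visit} with all the blocks. Since $\cI\geq0$, we get $\bbE\chi_N\leq Ce^{N\tf^{\ann}}$. Let $u=N^{-\ga}$. Irrelevance, \eqref{meanchi} and \eqref{FleqU} give $U_{2N}(h_c+2u)\leq CN^\ga$ and $U_{2N}(h_c+u)\geq cN^\ga$. Since $U_{2N}$ is increasing and log-convex in $h$, we obtain
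\begin{equation}\label{critU}
U_N\asymp N^\ga\quad\text{and}\quad\partial_hU_N\leq CN^{2\ga}\qquad\text{at }h=h_c .
\end{equation}
From now on $h=h_c$. For an interval $I$ of length $r$ on the axis, let $Q(I)\subset Q'(I)$ be the squares of sides $r$ and $2r$ with the same center as $I$. Define
\[
\hit_I(A):=\phi\big(A\cap I\leftrightarrow\partial Q'(I)\big),\qquad\theta_r:=r^{-1-\ga}\sum_{\emptyset\neq A\subset I}w(A)\hit_I(A)>0 .
\]
An open circuit in $Q'(I)\setminus Q(I)$ glues a path from $A\cap I$ to $\partial Q'(I)$ with any path from $Q(I)$ to $\partial Q'(I)$. By the FKG inequality, such a gluing costs only a constant factor.

\smallskip
{\bf Step 3: for every integer $R\geq100$, $\sum_{j\geq1}\theta_{R^j}^2<\infty$.} Consider the sets $A\subset[1,2N]$ with $\min A=1$. For $r=R^j\leq N/7$, let $\mathsf h_r(A)=\hit_{(3r,4r]}(A)$ if $A\cap(r,6r]\subset(3r,4r]$, and $\mathsf h_r(A)=0$ otherwise. We build such sets from three pieces. The first starts at $1$ and stays in $[1,r]$, the second lies in $(3r,4r]$, and the third starts in $(6r,7r]$ and has diameter less than $N$. Since $\cI\geq0$,
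\begin{equation}\label{threepieces}
\sum_Aw(A)\mathsf h_r(A)\geq c\,U_r\cdot r^{-1-\ga}\cdot r^{1+\ga}\theta_r\cdot r^{-1-\ga}\cdot rU_N\geq cN^\ga\theta_r .
\end{equation}
For sets $A'$ with $\max A'=0$, define $\mathsf h_r(A')$ through the reflection $x\mapsto1-x$.

Consider the square annulus centered at $(1/2,0)$ with radii $r$ and $6r$. Under $\phi_{A\cup A'}$, and given all the edges outside it, it contains a whole cluster meeting both $A$ and $A'$ with probability at least $c\,\mathsf h_r(A)\mathsf h_r(A')$. To see this, assume that the product is not zero. First connect $A$ to $A'$ between the radii $2r$ and $5r$. By comparison with the free measure, mixing and gluing, this has the stated probability. Then add dual circuits between the radii $r$ and $2r$, and between the radii $5r$ and $6r$. These regions avoid $A\cup A'$, so this costs a constant factor.

The annuli are disjoint for different $j$. Successive conditioning in \eqref{attract} gives
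\[
e^{\cI(A,A')}\geq\prod_r\big(1-c\,\mathsf h_r(A)\mathsf h_r(A')\big)^{-1}\geq c\sum_r\mathsf h_r(A)\mathsf h_r(A').
\]
We insert this into \eqref{vertex}, which holds in any environment, and use \eqref{threepieces}. We get $\partial_hU_{4N}\geq cN^{2\ga}\sum_{R^j\leq N/7}\theta_{R^j}^2$. The claim follows from \eqref{critU}.

\smallskip
{\bf Step 4: a growth inequality.} We show that for $R\geq100$ and $r\geq10$,
\begin{equation}\label{growth}
\theta_{Rr}\geq c\,R^{\ga-1/8}\theta_r-C_R\,\theta_r^2,
\end{equation}
where $c$ does not depend on $R$. Let $N=Rr$ and $I=[1,N]$. In the middle third of $I$, choose at least $cR$ disjoint intervals $\hat I_i$ of length $5r$, and let $I_i$ be the middle fifth of $\hat I_i$. For $A\subset I$, let $\mathsf g_i(A)=\hit_{I_i}(A)$ if $A\cap\hat I_i\subset I_i$, and $\mathsf g_i(A)=0$ otherwise.

For each $i$ with $\mathsf g_i(A)>0$, consider the event $E_i=\{A\cap I_i\leftrightarrow\partial Q'(I)\}$. Gluing and the one-arm estimate give $\phi(E_i)\geq cR^{-1/8}\mathsf g_i(A)$. Mixing gives $\phi(E_i\cap E_{i'})\leq C\mathsf g_i(A)\mathsf g_{i'}(A)$ for $i\neq i'$. By inclusion--exclusion,
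\begin{equation}\label{bonf}
\hit_I(A)\geq cR^{-1/8}\sum_i\mathsf g_i(A)-C\sum_{i<i'}\mathsf g_i(A)\mathsf g_{i'}(A).
\end{equation}

For the first sum, complete a subset of $I_i$ by one piece on each side. Each of these has diameter less than $\lfloor N/4\rfloor$ and lies outside $\hat I_i$, at distance at most $r$ from it. As in \eqref{threepieces},
\[
\sum_{A\subset I}w(A)\mathsf g_i(A)\geq c\big(r^{-\ga}U_{\lfloor N/4\rfloor}\big)^2r^{1+\ga}\theta_r\geq c\,N^{1+\ga}R^{\ga-1}\theta_r .
\]

For the second sum, a set with $\mathsf g_i(A)\mathsf g_{i'}(A)>0$ splits into at most five pieces, separated by jumps of length at least $2r$. Two of the pieces are $A\cap I_i$ and $A\cap I_{i'}$. By \eqref{separate}, the interaction between the pieces is at most $C_R$. The two marked pieces contribute $r^{1+\ga}\theta_r$ each. Any other piece contributes at most $NU_N\leq C_Rr^{1+\ga}$, and each jump at most $Cr^{-1-\ga}$. There is one jump fewer than there are pieces, so that
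\[
\sum_{A\subset I}w(A)\mathsf g_i(A)\mathsf g_{i'}(A)\leq C_R\,r^{1+\ga}\theta_r^2 .
\]
Summing \eqref{bonf} against $N^{-1-\ga}w(A)$ proves \eqref{growth}.

\smallskip
{\bf Conclusion.} Since $\ga>1/8$, we can fix $R$ with $cR^{\ga-1/8}\geq2$. By Step 3, $\theta_{R^j}\to0$. But then \eqref{growth} gives $\theta_{R^{j+1}}\geq\theta_{R^j}>0$ for all large $j$, which is a contradiction. \qed

\appendix
\section{Gaussian signs, proof of Theorem~\ref{thm:signs}}

The spectral density is continuous and positive. Hence the covariance matrix $\Gamma$ of $\W$ satisfies $2\gep^2\,\mathrm{Id}\leq\Gamma\leq C\,\mathrm{Id}$ for some $\gep>0$.

\subsection{The response to a field}

Write $\W=X+\gep\xi$, where $\xi$ is an IID standard Gaussian sequence and $X$ is an independent Gaussian sequence with covariance $\Gamma'=\Gamma-\gep^2\,\mathrm{Id}$. For $y\in[0,1]$ and $s\in\mathbb R$, set
\[
V(y,s):=\log\bbE\,e^{y\sgn(s+\gep\xi_0)} .
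\]
The first and second derivatives of $V$ are bounded, and $|\partial_s^2V(y,s)|\leq Cy$.

Restrict $X$ to a finite set that contains $x$ and the supports of $f$ and $g$. Then $m_x(f)$ is the mean of $\partial_yV(f_x,X_x)$ under the law of $X$ tilted by $\exp\sum_zV(f_z,X_z)$. This law is invariant for the diffusion
\[
\mathrm dX=\big(-X+\Gamma'\,\partial_sV(f,X)\big)\dd t+\sqrt{2\Gamma'}\dd B ,
\]
where $\partial_sV$ acts coordinatewise. Run the diffusions associated with $f+g$ and with $g$ from their invariant laws, with the same Brownian motion. Their difference $\Delta$ solves $\dot\Delta=-\Delta+\Gamma'e$, where $|e_z|\leq Cf_z+C\gep_0|\Delta_z|$.

Put $\gamma(n)=|\Gamma'_{0,n}|$, and choose $\gep_0\leq1/2$ with $C\gep_0\|\gamma\|_1\leq1/2$. Then $\Delta$ stays bounded, and $\bar\Delta_z=\limsup_{t\to\infty}|\Delta_z|$ satisfies $\bar\Delta\leq\gamma*(Cf+C\gep_0\bar\Delta)$. Iterating, we get $\bar\Delta\leq k_0*f$, with the summable kernel $k_0=C\sum_{j\geq0}(C\gep_0)^j\gamma^{*(j+1)}$. Since $\partial_yV$ is bounded and Lipschitz,
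\[
|m_x(f+g)-m_x(g)|\leq Cf_x+C\,k_0*f(x),
\]
which is $(\mathrm R_1)$.

\subsection{The smoothing inequality}

We follow the shift argument of \cite{GT06}. For $\mu\in[0,1]$, let $\bbQ_\mu$ be the law of the signs of $S=\W+\mu$. Its relative entropy with respect to $\bbP$ on $[1,N]$ is at most $C\mu^2N$. Lemma~\ref{lem:blocks}(b) gives $\tf_{\bbQ_\mu}(h_c)\leq C\mu^2$. It is therefore enough to prove that
\begin{equation}\label{shift}
\partial_\mu\,\bbQ_\mu[\log Z_N]\geq c_\gb\,\partial_h\,\bbQ_\mu[\log Z_N],
\end{equation}
since this implies $\tf(h_c+c_\gb\mu)\leq\tf_{\bbQ_\mu}(h_c)$.

The left-hand side of \eqref{shift} equals $\sum_{x=1}^N\bbQ_\mu[\pi_xd_x]$. Here $d_x$ is the increase of $\log Z_N$ when $\go_x$ goes from $-1$ to $+1$, and $\pi_x$ is the density of $S_x$ at $0$ given the signs on $D=[1,N]\setminus\{x\}$. The quantity $d_x$ is at least $1-e^{-2\gb}$ times the probability that $x\in\tau$ under the polymer measure. It remains to show that $\pi_x\geq c$, uniformly in the signs.

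We use Jaffard's theorem in its uniform version \cite{Jaf,GK}. It concerns matrices indexed by a subset of $\Z$, whose entries are at most $C(1+|y-z|)^{-a}$ with $a>1$, and whose inverse has norm at most $C$ on $\ell^2$. It states that the entries of the inverse are at most $C'(1+|y-z|)^{-a}$, where $C'$ depends only on $C$ and $a$. Applying it twice, we see that $\Pi=(\Gamma_{DD})^{-1}$ and the inverses of all its principal submatrices are uniformly bounded on $\ell^\infty$.

Condition $S_D$ on its signs, and let $\bar S$ be its conditional mean. By integration by parts on the orthant, the conditional expectation of $S_y\,(\Pi(S_D-\mu))_y$ equals $1$ for each $y\in D$. By the Brascamp--Lieb inequality \cite{BrL}, conditioning a Gaussian vector on a convex set does not increase the variance of linear forms. Both factors thus have bounded variance, and
\[
|\bar S_y|\,\big|(\Pi(\bar S-\mu))_y\big|\leq C .
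\]
Let $D'=\{y\in D:|\bar S_y|\geq1\}$. Then $\Pi\bar S$ is bounded on $D'$, and $\bar S$ is bounded off $D'$. Hence $\Pi_{D'D'}\bar S_{D'}$ is bounded, and so is $\bar S$. The conditional expectations of the $|S_y|$ are therefore uniformly bounded.

Given $S_D$, the variable $S_x$ is Gaussian. Its variance lies in $[2\gep^2,1]$, and its mean is $\mu+\Gamma_{xD}\Pi(S_D-\mu)$, where $\|\Gamma_{xD}\Pi\|_1\leq C$. Given the signs, this mean is thus bounded by a constant with probability at least $1/2$. This gives $\pi_x\geq c$. \qed

\end{document}
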